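\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=480pt,textheight=650pt]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Det}{\mathcal{D}}
\newcommand{\la}{\lambda}
\newcommand{\es}{\varnothing}
\title{\bf The three-sphere spectrum of M2-M5 systems\\ from ABJM vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the BPS index of the mass-deformed $\U(N)_k\times\U(N)_{-k}$ ABJM theory in its irreducible fuzzy sphere vacuum, for all $N$ and $k$ and including all vortex sectors. The small fluctuations of this vacuum are known to describe only a two-sphere. We show that the complete index equals that of an M5-brane on $\R^{2,1}\times S^3/\Z_k$ up to a cutoff, which grows linearly with $N$ and which we determine exactly. The modes on the Hopf fibre come from vortices, which organise into instantons and anti-instantons at the two poles of the base. At $k=1$ the agreement covers all $\SO(4)$ harmonics of the tensor multiplet with mass up to $N\mu$, where $\mu$ is the deformation parameter. For vacua with $r$ spheres, the large $N$ vortex sum at fixed holonomies is a product of two $\U(r)$ instanton partition functions of five-dimensional maximally supersymmetric Yang-Mills theory.
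\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Membranes in a four-form flux are expected to polarise into fivebranes wrapped on three-spheres. The ABJM theory \cite{ABJM} makes this a question about a Lagrangian field theory. It has a mass deformation preserving $\cN=6$ supersymmetry \cite{HLLLP,GRVV}, and the irreducible vacuum found in \cite{GRVV} should describe a single M5-brane on $\R^{2,1}\times S^3/\Z_k$.

Nastase, Papageorgakis and Ramgoolam \cite{NPR} tested this by expanding the action around that vacuum. At large $k$ and large $N$ they found the harmonics of $S^2$ and the action of a D4-brane. They identified the $S^2$ with the base of the Hopf fibration and showed that the matrices contain no modes with momentum along the fibre. Whether the quantum theory at finite $k$ recovers the three-sphere was left open, with the suggestion that one should look at nonperturbative sectors.

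Several parts of this picture have since been filled in. The supersymmetric D4-brane action was obtained in \cite{NP}. The supersymmetric vacua were counted in \cite{KK}, and their elementary charged excitations were matched to gravity in \cite{CKK}. Half-BPS vortices were constructed in \cite{KKKN,AK}. Auzzi and Kumar \cite{AK} found that the basic one has mass $k\mu$ and a $\mathbb{CP}^1$ of orientations, and interpreted it as a D0-brane bound to the D4-brane. Lambert, Nastase and Papageorgakis \cite{LNP} mapped ABJM monopole charge to five-dimensional instanton number. Gustavsson \cite{Gus1,Gus2} constructed the M5-brane theory on $\R^{2,1}\times S^3/\Z_k$ from a Nambu bracket, with the three-sphere as an input. These works identify the charge that should be momentum along the fibre. To our knowledge, the spectrum of states carrying that charge has not been derived from the ABJM theory.

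Here we derive its protected part. The strategy of recognising a spherical fivebrane by its BPS spectrum is due to Maldacena, Sheikh-Jabbari and Van Raamsdonk \cite{MSV}, who used it for the $S^5$ in the plane wave matrix model. Let $\cI_{N,k}$ be the index of BPS states in the irreducible vacuum. It depends on four fugacities $a,b,\xi,\eta$, and $q=\xi\eta$ counts spin. A monomial $a^{h_1}b^{h_2}$ has mass $(h_1+h_2)\mu$ and momentum $h_1-h_2$ along the Hopf fibre of $S^3$. The single-particle index of the M5-brane on $S^3/\Z_k$ is
\be\label{fk}
f_k=\frac{1}{1-q}\;\frac1k\sum_{\omega^k=1}\left[\frac{(1-\omega\eta a)(1-\omega^{-1}\xi b)}{(1-\omega a)(1-\omega^{-1}b)}-1\right].
\ee
Let $\fm$ be the ideal generated by $a^k$, $b^k$ and $ab$ in the ring of $\Z_k$-invariant power series in $a,b$. We will show that for all $N\geq1$ and $k\geq1$
\be\label{main}
\boxed{\;\cI_{N,k}\equiv\PE[f_k]\mod \fm^{N_*}\,,\qquad
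N_*=\begin{cases}N+1 & k=1\\ N & k\geq2\end{cases}\;}
\ee
and that the exponent $N_*$ cannot be increased. The plethystic exponential $\PE$ turns a single-particle index into the index of the Fock space.

For $k\geq2$, write $l=\min(h_1,h_2)$ for the level of a monopole harmonic on $S^2$ and $p=(h_1-h_2)/k$ for the Kaluza-Klein number. Then (\ref{main}) covers all modes with
\be\label{range}
l+|p|\leq N-1\;.
\ee
The fuzzy two-sphere of \cite{NPR} is the slice $p=0$. For $k=1$, which describes membranes in flat space, (\ref{main}) covers all modes with $h_1+h_2\leq N$, and these fill complete $\SO(4)$ multiplets.

The physical input is the standard localisation formula for the vortex partition function of an $\cN=2$ gauge theory, which we state in Section \ref{vortexsum}. Everything after that is exact algebra, with no expansion in $1/k$ or $1/N$. The result concerns an index, so it determines net numbers of short multiplets and makes no statement about unprotected quantities.

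In Section \ref{setup} we define the index and obtain (\ref{fk}) from the fivebrane. In Section \ref{vortexsum} we write $\cI_{N,k}$ as a sum over pairs of partitions. In Section \ref{instantons} we show that the summand factorises into two instanton measures and a remainder. In Section \ref{finiteN} we control the remainder and establish (\ref{main}). Section \ref{multi} treats several spheres, and Sections \ref{discussion} and \ref{summary} contain a discussion and a summary. Two calculations are placed in the appendices.

Related work includes the vortex sums of \cite{CHK,CDZ} for the ADHM theory, which is dual to the $k=1$ model, and the identification of five-dimensional instantons with Kaluza-Klein modes in flat space \cite{KKKLL}. Vortex sums that reduce to truncated instanton sums are familiar from \cite{AHKS}. Giant graviton expansions \cite{AFI,CDMMS,Oka} relate the superconformal indices of membranes and fivebranes; they concern the undeformed theory and fivebranes on $S^5$.

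\section{The fuzzy sphere vacuum and its BPS index}\label{setup}

The choice of supercharge decides which states the index can see. We will use one whose central charge is an angular momentum on the sphere, since every harmonic then has a BPS component.

{\em Notation:} For a rational function $G$ of the fugacities, $G^*$ is obtained by inverting all of them. We write $[z]=z^{1/2}-z^{-1/2}$, and $(z;q)_n=(z;q)_\infty/(zq^n;q)_\infty$ for $n\in\Z$. If $G=\sum_z n_z z$ is a sum of monomials with no constant term, we set
\be
\PE[G]=\prod_z(1-z)^{-n_z}\;,\qquad \Det(G)=\prod_z[z]^{-n_z}\;,
\ee
the latter for finite sums only. The rank of $G$ is $\sum_z n_z$ and its determinant is $\prod_z z^{n_z}$. Thus $\Det(G-G^*)=(-1)^{{\rm rank}\,G}$, and $\Det(G)=\PE[G]$ when $G$ has rank zero and determinant one. A partition $\la$ has $|\la|$ boxes and $\ell(\la)$ rows.

\subsection{The mass deformation as a real mass}

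The four bifundamental scalars form two doublets $R^\alpha$ and $Q^{\dot\alpha}$, of the groups called the geometric and transverse $\SU(2)$ in \cite{NPR}. We choose the $\cN=2$ subalgebra whose chiral fields are
\be
A=R^1\;,\qquad B=R_2^\dagger\;,\qquad \tilde A=Q^{1}\;,\qquad \tilde B=Q_{2}^\dagger\;.
\ee
The auxiliary scalars of the two vector multiplets are
\be
\sigma=-\frac{2\pi}{k}\big(AA^\dagger+\tilde A\tilde A^\dagger-B^\dagger B-\tilde B^\dagger\tilde B\big)\;,\qquad
\tilde\sigma=-\frac{2\pi}{k}\big(A^\dagger A+\tilde A^\dagger\tilde A-BB^\dagger-\tilde B\tilde B^\dagger\big)\;.
\ee
In this description the deformation of \cite{HLLLP,GRVV} consists of real masses $(\mu,\mu,-\mu,-\mu)$ for $(A,B,\tilde A,\tilde B)$. Indeed, expanding $|\sigma A-A\tilde\sigma+\mu A|^2$ and its three companions gives the $\mu$-dependent potential
\be
\mu^2\,\Tr\big(R^\alpha R^\dagger_\alpha+Q^{\dot\alpha}Q^\dagger_{\dot\alpha}\big)
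-\frac{4\pi\mu}{k}\Big[\Tr\big(R^\alpha R^\dagger_\beta R^\beta R^\dagger_\alpha-R^\beta R^\dagger_\beta R^\alpha R^\dagger_\alpha\big)-(R\to Q)\Big]\;,
\ee
which is that of \cite{GRVV}.

In the irreducible vacuum, with the basis of \cite{NPR} taken in reverse order, the nonzero matrix elements are
\be\label{vac}
|A_{jj}|^2=\frac{k\mu}{2\pi}(N-j)\;,\qquad |B_{j,j+1}|^2=\frac{k\mu}{2\pi}\,j\;,\qquad j=1,\dots,N-1\;.
\ee
They link $2N-1$ of the basis vectors into a chain and do not touch the last basis vector of the second gauge group. All local excitations are massive, and a $\U(1)_k\times\U(1)_{-k}$ Chern-Simons theory is left unbroken.

\subsection{Definition of the index}

We place the theory on $\R^2\times S^1$ with the vacuum (\ref{vac}) at infinity and consider
\be
\cI_{N,k}=\Tr(-1)^F\,q^{J+\mathsf R/2}\prod_i z_i^{F_i}\;,
\ee
as in \cite{DGH,BDP}. Here $J$ is the spin, $\mathsf R$ is the $\cN=2$ R-charge and the $F_i$ are the three commuting flavour charges, one of which is monopole number. The trace is over states that are neutral under the unbroken gauge group.

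We trade $q$ and the $z_i$ for the fugacities $a,b,\tilde a,\tilde b$ of the four chiral fields, absorbing the monopole fugacity into their baryonic combination. The quartic superpotential requires $ab\tilde a\tilde b=q$. We define
\be
t=ab\;,\qquad \xi=a\tilde b\;,\qquad \eta=\tilde a b\;,\qquad\text{so that}\qquad q=\xi\eta\;.
\ee
Real masses complexify the fugacities. On a circle of length $L$ both $a$ and $b$ are proportional to $e^{-L\mu}$, while $\xi$ and $\eta$ do not depend on $\mu$. The expansion in $a,b$ is therefore an expansion in the mass of the states.

A chiral multiplet of fugacity $z$ has single-particle index
\be\label{flip}
\frac{z}{1-q}\quad\text{(positive real mass)}\;,\qquad -\frac{q/z}{1-q}\quad\text{(negative real mass)}\;.
\ee
For example, a single membrane at $k=1$ gives
\be\label{single}
\frac{a+b-q/\tilde b-q/\tilde a}{1-q}=\frac{a+b-\eta a-\xi b}{1-q}\;.
\ee

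\subsection{What the fivebrane predicts}\label{M5}

The tensor multiplet on $\R^{2,1}\times S^3$, with radius $1/\mu$, preserves sixteen supercharges \cite{Gus2}. They generate two copies of $\mathfrak{psu}(2|2)$, with the three translations as common central charges \cite{LM}. The first copy contains the geometric and transverse $\SU(2)$'s and our $\cN=2$ supercharges. The orbifold group $\Z_k$ acts in the second. The relevant short representation of one copy has mass $h\mu$ and $\SU(2)\times\SU(2)$ content \cite{Beisert}
\be
\cV_h=\big(\tfrac h2,0\big)\oplus\big(\tfrac{h-1}{2},\tfrac12\big)\oplus\big(\tfrac h2-1,0\big)\;,
\ee
with the last term absent for $h=1$. This is the graded $h$-th symmetric power of $\cV_1$.

The harmonics of the tensor multiplet assemble into $\bigoplus_{h\geq1}\cV_h\otimes\cV_h$. To see this, decompose each summand under the $\SO(4)$ of the sphere. The product of the two middle terms gives four copies of $(\frac{h-1}2,\frac{h-1}2)$. These are the transverse scalars, whose mass squared in \cite{Gus2} is $[(h-1)(h+1)+1]\mu^2=h^2\mu^2$. The outer terms give two towers of scalar harmonics, $(\frac h2,\frac h2)$ and $(\frac h2-1,\frac h2-1)$, and the transverse vector harmonics $(\frac h2,\frac h2-1)\oplus(\frac h2-1,\frac h2)$. These are the radial scalar and the three polarisations of the two-form. The mixed products are the spinor harmonics.

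The central charge of our $\cN=2$ algebra is $2\mu$ times the sum of the Cartan generators of the geometric and transverse $\SU(2)$, suitably oriented. It equals the mass on exactly two states of the first $\cV_h$. They form one short $\cN=2$ multiplet, which is tensored with all of the second $\cV_h$. The multiplet $h=1$ describes the centre of mass and contributes (\ref{single}). At higher $h$ the charges of the BPS states are sums of $h$ of these basic ones. This includes the spin, whose origin is fixed by the transverse scalars. Summing the graded symmetric powers gives
\be
f_1=\frac1{1-q}\left[\frac{(1-\eta a)(1-\xi b)}{(1-a)(1-b)}-1\right].
\ee
The orbifold acts by $a\to\omega a$, $b\to\omega^{-1}b$ at fixed $\xi,\eta$, which gives (\ref{fk}).

As a check, the six-dimensional letter index of the tensor multiplet \cite{BBMR} is
\be
\frac{w_1+w_2-(p_1p_2+p_2p_3+p_3p_1)+p_1p_2p_3}{(1-p_1)(1-p_2)(1-p_3)}\;,\qquad w_1w_2=p_1p_2p_3\;.
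\ee
It coincides with $f_1$ as a rational function for $(p_1,p_2,p_3)=(a,b,q^{-1})$ and $(w_1,w_2)=(\tilde a^{-1},\tilde b^{-1})$.

For later use we sort (\ref{fk}) by the sign of the momentum along the fibre:
\be\label{KKsplit}
f_k=f_{S^2}+\frac{(1-\eta)(1-\xi t)}{(1-q)(1-t)}\frac{a^k}{1-a^k}+\frac{(1-\xi)(1-\eta t)}{(1-q)(1-t)}\frac{b^k}{1-b^k}\;,\qquad
f_{S^2}=\frac{(1-\xi)(1-\eta)\,t}{(1-q)(1-t)}\;.
\ee

\section{The vortex sum}\label{vortexsum}

We use the localisation formula in its usual form \cite{DGH,BDP,FHY,BP}. The index is a perturbative factor times a sum over vortex configurations that are invariant under the rotation and flavour symmetries up to gauge transformations. For such a configuration the gauge holonomies at the origin are
\be
x_i=x_i^0\,q^{m_i}\;,\qquad y_j=y_j^0\,q^{n_j}\;,
\ee
where $x^0,y^0$ are the vacuum holonomies and $m_i,n_j$ are the fluxes. Its weight is the product of a classical and a one-loop factor, each divided by its vacuum value. The classical factor is
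\be\label{CS}
\exp\Big[\frac{k}{2\log q}\sum_i\big(\log^2x_i-\log^2y_i\big)\Big]\;.
\ee
For the one-loop factor, put $X=\sum_ix_i$ and $Y=\sum_jy_j$, and list the chiral and vector multiplets in the character
\be\label{P}
P=(a+\tilde a)XY^*+(b+\tilde b)YX^*-XX^*-YY^*\;.
\ee
For any $G$ with vacuum value $G^0$ we write $\delta G=(G-G^0)/(1-q)$. The one-loop factor is then
\be
W=\Det(\delta P)\;.
\ee
The symmetric factors $[z]$ correspond to a regularisation that does not shift the levels $(k,-k)$.

\subsection{Fixed points and their classical weights}

Invariance of (\ref{vac}) requires $ax^0_j/y^0_j=by^0_j/x^0_{j+1}=1$ for $j<N$. Up to a common rescaling the solution is
\be\label{hol}
x_i^0=a^{i-1}b^{\,i-N}\;,\qquad y_j^0=a^jb^{\,j-N}\quad(j<N)\;,\qquad y_N^0=v\;.
\ee
No matter field is charged under the diagonal $\U(1)$, which appears linearly in (\ref{CS}) and acts as a Lagrange multiplier \cite{ABJM}. It imposes $\sum m_i=\sum n_j$ and $(\prod x_i/\prod y_j)^k=1$. The second condition reads $v^k=1$, and the average over these $k$ values is the projection on neutral states. Fluxes are now defined up to a common shift, which we fix by $n_N=0$.

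For generic fugacities, only the entries appearing in (\ref{vac}) can be nonzero in an invariant configuration. Their winding numbers are $n_j-m_j$ for $A_{jj}$ and $m_{j+1}-n_j$ for $B_{j,j+1}$. These must be nonnegative, so
\be\label{chain}
m_1\leq n_1\leq m_2\leq\dots\leq n_{N-1}\leq m_N\;.
\ee
The solutions are labelled by two partitions $\la,\rho$, each with at most $N-1$ rows:
\be\label{fluxes}
m_i=\rho_{N+1-i}-\la_i\;,\qquad n_j=\rho_{N-j}-\la_j\quad(j<N)\;.
\ee
The winding number of $B_{j,j+1}$ is $d_j=\la_j-\la_{j+1}$ and that of $A_{jj}$ is $e_j=\rho_{N-j}-\rho_{N+1-j}$. Inserting (\ref{hol}) and (\ref{fluxes}) in (\ref{CS}) gives
\be\label{classical}
C_{\la\rho}=\prod_i\frac{(x_i^0)^{km_i}}{(y_i^0)^{kn_i}}\;q^{\frac k2\sum_i(m_i^2-n_i^2)}
=a^{k|\la|}\,b^{k|\rho|}\,q^{k\sum_j\la_je_j}\;.
\ee
Each box thus has mass $k\mu$, the value found in \cite{AK}. This agrees with the Bogomolny energy, which is $2\pi$ times the sum of the quantities (\ref{vac}) weighted by their winding numbers, and it confirms the sign in (\ref{CS}).

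The one-loop factor is evaluated in Appendix \ref{appW}:
\be\label{W}
W_{\la\rho}=\prod_{i<j}\frac{[x_i/x_j]\,[y_i/y_j]}{[x_i^0/x_j^0]\,[y_i^0/y_j^0]}\;
\prod_{i,j=1}^N\frac{\big(\xi y_j^0/ax_i^0\,;q\big)_{n_j-m_i}}{\big(qy_j^0/ax_i^0\,;q\big)_{n_j-m_i}}\;
\frac{\big(\eta x_i^0/by_j^0\,;q\big)_{m_i-n_j}}{\big(qx_i^0/by_j^0\,;q\big)_{m_i-n_j}}\;.
\ee

\subsection{The perturbative factor and the fuzzy $S^2$}

With $D_1=\tilde aXY^*$, the character (\ref{P}) can be rearranged as
\be\label{key1}
P=D_1+qD_1^*-(aX-Y)(aX-Y)^*-(1-\xi)(1-t)\,a^{-1}YX^*\;,
\ee
as one checks using $q/\tilde a=\xi b$ and $\tilde b=\xi/a$. By (\ref{flip}), a combination $D+qD^*$ does not contribute to the single-particle index. In the vacuum we have $aX-Y=a^N-v$ and $-(1-t)a^{-1}X^*=b^N-a^{-N}$, so the remaining terms are
\be
-2+(1-\xi)\sum_{l=1}^{N-1}(t^l-t^{-l})+(1-\xi)\,vb^N+v^{-1}a^N+\xi va^{-N}\;.
\ee
The constant belongs to the two unbroken Chern-Simons fields, which have no particle states. Applying (\ref{flip}) to the other terms we find
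\be\label{pert}
f_{\rm pert}=\frac{(1-\xi)(1-\eta)}{1-q}\sum_{l=1}^{N-1}t^l+\frac{(1-\xi)\,vb^N+(1-\eta)\,v^{-1}a^N}{1-q}\;.
\ee
The first term is $f_{S^2}$ truncated at $l=N-1$, which is the fuzzy two-sphere of \cite{NPR}. The second comes from the modes attached to the unlinked basis vector, which include those called $T^\alpha$ in \cite{NPR}. They have mass $N\mu$.

Altogether,
\be\label{index}
\cI_{N,k}=\frac1k\sum_{v^k=1}\PE[f_{\rm pert}]\sum_{\ell(\la),\,\ell(\rho)\leq N-1}C_{\la\rho}\,W_{\la\rho}\;.
\ee
Reversing the chain and inverting the holonomies shows that this is symmetric under $(a,\xi,\la,v)\leftrightarrow(b,\eta,\rho,v^{-1})$.

\section{Vortices as instantons on the two-sphere}\label{instantons}

The partitions $\la$ and $\rho$ grow from opposite ends of the chain, that is from the two poles of the fuzzy sphere. We call a pair {\em separated} if $\ell(\la)+\ell(\rho)\leq N-1$. In this section we evaluate the summand of (\ref{index}) for such pairs. Their classical weight is just $a^{k|\la|}b^{k|\rho|}$, since $\la_je_j=0$ for all $j$.

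\subsection{Factorisation of the one-loop determinant}\label{factorisation}

To a partition we attach
\be\label{Ela}
E_\la=q^{\la_1}+\sum_{j\geq1}t^{-j}\big(q^{\la_{j+1}}-q^{\la_j}\big)=1-(1-t^{-1})(1-q)K_\la\;,\qquad
K_\la=\sum_{(j,l)\in\la}t^{1-j}q^{l-1}\;.
\ee
This is a polynomial of degree $\ell(\la)$ in $t^{-1}$. Put $\cE=b^NE_\la$ and $\cF=a^NE_\rho$. For a separated pair each flux in (\ref{fluxes}) receives a contribution from at most one partition. The changes in $X$ and $Y$ due to $\la$ and $\rho$ therefore add, and
\be\label{XY}
X=\frac{b\,(\cE^*-\cF)}{1-t}\;,\qquad Y=\frac{t\,\cE^*-\cF}{1-t}+v\;.
\ee
Hence $aX-Y=\cF-v$ and $-(1-t)a^{-1}X^*=\cE-\cF^*$, and (\ref{key1}) becomes
\be
P-D_1-qD_1^*=\frac{(1-\xi)\,t\,\cE\cE^*+(t-\xi)\cF\cF^*-(1-\xi)(\cE\cF+t\,\cE^*\cF^*)}{1-t}
+(1-\xi)v\cE+v^*\cF+\xi v\cF^*-vv^*\;.
\ee
We now subtract a second combination $D_2+qD_2^*$, where
\be
D_2=\xi v\cF^*-\frac{(1-\xi)\,t\,\cE^*\cF^*+\xi\cF\cF^*}{1-t}\;,\qquad
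qD_2^*=\eta v^*\cF-\frac{\eta(1-\xi)\cE\cF-\eta t\,\cF\cF^*}{1-t}\;.
\ee
With $D=D_1+D_2$ we obtain the identity
\be\label{key2}
P=D+qD^*+(1-\xi)\frac{t\,\cE\cE^*}{1-t}+(1-\eta)\frac{t\,\cF\cF^*}{1-t}+\Gamma_{\la\rho}-vv^*\;,
\ee
in which the remainder is
\be\label{Gamma}
\Gamma_{\la\rho}=(1-\xi)\,v\cE+(1-\eta)\,v^*\cF-\frac{(1-\xi)(1-\eta)}{1-t}\,\cE\cF\;.
\ee

We apply $\Det\circ\delta$ to each piece of (\ref{key2}). Both $\cE-\cE^0$ and $\cF-\cF^0$ are divisible by $(1-t)(1-q)$, so each piece gives a Laurent polynomial.

The first piece is $\delta(D+qD^*)=\delta D-(\delta D)^*$, and we claim that it contributes $1$. There is no constant term in $\delta D$. For the $\cE^*\cF^*$ term this is because its powers of $t$ are at most $\ell(\la)+\ell(\rho)-N<0$. The other terms carry a factor of $\xi$ or $\eta$ which no power of $q$ can cancel. The rank of $\delta D_1$ is $N(\sum n_j-\sum m_i)=0$. The three terms of $\delta D_2$ have ranks $0$, $0$ and $-2|\rho|$: the first two contain factors $1-t$ and $1-\xi$, and the third is $-\xi t^{-1}H_\rho$, with $H_\rho$ given below. The total rank is even, which proves the claim.

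The second piece involves
\be\label{H}
H_\la=\delta\Big(\frac{t\,\cE\cE^*}{1-t}\Big)=K_\la+\frac tqK_\la^*-(1-t)(1-q^{-1})K_\la K_\la^*
=\sum_{s\in\la}\big(q^{{\rm arm}(s)}t^{{\rm leg}(s)+1}+q^{-{\rm arm}(s)-1}t^{-{\rm leg}(s)}\big)\;.
\ee
The last equality is the standard formula for the tangent space to the Hilbert scheme of points in $\mathbb C^2$, with weights $t$ and $q^{-1}$ \cite{Nek,NY}. Its contribution is
\be\label{Z}
Z_\la=\Det\big((1-\xi)H_\la\big)=\prod_{s\in\la}
\frac{(1-\xi q^{{\rm arm}}t^{{\rm leg}+1})(1-\eta q^{{\rm arm}}t^{{\rm leg}})}{(1-q^{{\rm arm}}t^{{\rm leg}+1})(1-q^{{\rm arm}+1}t^{{\rm leg}})}\;.
\ee
This is the instanton measure of five-dimensional maximally supersymmetric $\U(1)$ gauge theory. The third piece gives $\tilde Z_\rho$, defined in the same way with $\xi\leftrightarrow\eta$.

Finally, each term of $\delta\Gamma_{\la\rho}$ contains two of the factors $1-\xi$, $1-\eta$ and $1-t$. It therefore has rank zero and determinant one. It has no constant term, again by separation, so $\Det(\delta\Gamma_{\la\rho})=\PE[\delta\Gamma_{\la\rho}]$. From (\ref{pert}) we also have $f_{\rm pert}=f_{S^2}+\Gamma_{\es\es}/(1-q)$. We conclude that for every separated pair
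\be\label{fact}
\PE[f_{\rm pert}]\,C_{\la\rho}W_{\la\rho}=\PE[f_{S^2}]\;a^{k|\la|}Z_\la\;\,b^{k|\rho|}\tilde Z_\rho\;\,\PE\Big[\frac{\Gamma_{\la\rho}}{1-q}\Big]\;.
\ee
The last factor stands for $\PE[\Gamma_{\es\es}/(1-q)]$ times the finite product $\PE[\delta\Gamma_{\la\rho}]$. It contains all the dependence on $N$.

\subsection{The Hopf fibre}

The $q,t$-Nekrasov-Okounkov formula, proved in \cite[Theorem 1.3]{RW} (see also \cite{IKS,CRV}), reads in our variables
\be\label{NO}
\sum_\la z^{|\la|}Z_\la=\PE\left[\frac{(1-\eta)(1-\xi t)}{(1-q)(1-t)}\,\frac{z}{1-z}\right],
\ee
where the sum is over all partitions. The parameter $u$ of \cite{RW} is $1/\xi$. Comparing with (\ref{KKsplit}) we find
\be\label{target}
\PE[f_{S^2}]\sum_{\la,\rho}a^{k|\la|}Z_\la\;b^{k|\rho|}\tilde Z_\rho=\PE[f_k]\;.
\ee
The instantons at one pole supply all positive momenta along the fibre, and those at the other pole supply all negative momenta. To pass from (\ref{index}) to (\ref{target}) we must still control the last factor of (\ref{fact}) and the pairs that are not separated.

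\section{The three-sphere at finite $N$}\label{finiteN}

The remainder cannot simply be dropped. It contains monomials such as $vb^Nt^{-j}=vb^{N-j}a^{-j}$, and for $j$ of order $N/2$ these are not small. Individual terms of (\ref{index}) consequently have poles in $a^jb^{\,j-N}$. We first show that these poles cancel. This will let us choose a different expansion for each coefficient that we want to compute.

\subsection{Expansion chambers}\label{chambers}

For $c=0,\dots,N-1$ define
\be
U_1=v\,b^{N-c}a^{-c}\;,\qquad U_2=v^{-1}a^{c+1}b^{\,c+1-N}\;,\qquad U_1U_2=t\;.
\ee
By {\em chamber $c$} we mean the expansion in which $U_1$ and $U_2$ are small. With $\deg a=N-c-\frac12$ and $\deg b=c+\frac12$, both have degree $N/2$.

Each of the ratios $x_i^0/x_j^0$, $y_i^0/y_j^0$, $ax_i^0/y_j^0$ and $by_j^0/x_i^0$ has the form $t^l$ or $(U_1t^l)^{\pm1}$ with $l\in\Z$. So either it or its inverse is a monomial in $U_1,U_2$ with nonnegative exponents. In (\ref{W}) each such ratio appears equally often in the numerator and the denominator. It follows that $W_{\la\rho}$ is a power series in $U_1,U_2$ for every pair, separated or not. The same is true of $\PE[f_{\rm pert}]$. Because of the factor $a^{k|\la|}b^{k|\rho|}$, the sum (\ref{index}) then has finitely many terms of each degree.

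We will also need the constant term $W^{(0)}_{\la\rho}$ of this series. The ratios equal to $1$ give
\be
\prod_j\frac{(\eta;q)_{d_j}}{(q;q)_{d_j}}\frac{(\xi;q)_{e_j}}{(q;q)_{e_j}}\;.
\ee
Every other factor of (\ref{W}) tends to a power of $\xi$, $\eta$ or $q$ whose exponent is linear in the fluxes. Hence
\be\label{mult}
W^{(0)}_{\la\rho}=W^{(0)}_{\la\es}\,W^{(0)}_{\es\rho}\;.
\ee

\subsection{Cancellation of poles}\label{poles}

Fix $v$ with $v^k=1$. We compare chambers $j-1$ and $j$, where $1\leq j\leq N-1$. On the wall between them, $\deg a=N-j$ and $\deg b=j$, the monomial $w=y_j^0=a^jb^{\,j-N}$ has degree zero. Expand each summand in $t$ at fixed $w$. The part of (\ref{index}) of a given degree is then a finite sum of monomials times rational functions of $w$. The two chambers correspond to expanding it further in $w$ or in $w^{-1}$. If it has no poles at finite nonzero $w$, it is a Laurent polynomial and the two expansions agree.

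Six monomials of $P$ have degree zero and involve $w$. Two of them are $\tilde ax_{j+1}/v$ and $\tilde bv/x_j$. Up to a term $G-G^*$, they contribute $-\eta\sum_{m_j\leq s<m_{j+1}}wq^s/v$ to $\delta P$, and so give only zeros. The other four are $(ax_j-y_j)/v$ and $v(b/x_{j+1}-1/y_j)$, which contribute
\be\label{polelist}
\sum_{m_j\leq s<n_j}\frac{wq^s}{v}+\sum_{n_j<s\leq m_{j+1}}\frac{v}{wq^s}\;.
\ee
There is thus a simple pole at $wq^s=v$ precisely when $m_j\leq s\leq m_{j+1}$ and $s\neq n_j$.

Fix $s$. Given a flux with this pole, let $d=s-n_j$ and define
\be
m_i'=m_i+d\;,\qquad n_i'=n_i+d\quad(i\neq j,N)\;,\qquad n_j'=s+d\;,\qquad n_N'=0\;.
\ee
The new flux obeys (\ref{chain}) and $\sum m_i'=\sum n_i'$. It has the same pole, with $s-n_j'=-d$. This map is an involution without fixed points, and we show that the two terms which it pairs have opposite residues.

On the locus $v=wq^s$, the primed holonomies are obtained from the unprimed ones by exchanging $y_j$ with $y_N$ and then multiplying all of them by $q^d$. Neither step changes $P$. All nonvanishing factors of the two one-loop determinants therefore agree on this locus. Since $s-n_j$ and $s-n'_j$ have opposite signs, (\ref{polelist}) shows that the vanishing denominator is $[wq^s/v]$ for one term and $[v/wq^s]$ for the other. So $W'/W\to-1$.

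In the classical weight (\ref{classical}), the exchange produces the factor $(v/w)^{kd}q^{-ksd}=1$. The rescaling produces $(\prod x_i/\prod y_i)^{kd}=v^{-kd}=1$. The sum of the two terms is therefore a rational function with no pole at $wq^s=v$, and the same holds for each order of its expansion.

All $N$ chambers thus give the same series. In chamber $0$ no negative power of $a$ can occur, and in chamber $N-1$ no negative power of $b$. Hence $\cI_{N,k}$ is a power series in $a$ and $b$, and any of its coefficients may be computed in any chamber.

As an example, take $N=2$ and $k=1$. The two one-vortex terms give at lowest order
\be
\frac{(1-\eta)a}{1-q}\,\frac{a-\xi b}{a-b}+\frac{(1-\xi)b}{1-q}\,\frac{b-\eta a}{b-a}=\frac{(1-\eta)a+(1-\xi)b}{1-q}\;,
\ee
which is the centre-of-mass multiplet (\ref{single}).

\subsection{Agreement below the cutoff}\label{agreement}

In any chamber, the terms of (\ref{index}) are multiples of
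\be\label{terms}
a^{k|\la|}\,b^{k|\rho|}\,U_1^{\gamma_1}U_2^{\gamma_2}\;,\qquad \gamma_1,\gamma_2\geq0\;.
\ee
The average over $v$ keeps those with $\gamma_1\equiv\gamma_2$ mod $k$, so only $\Z_k$-invariant monomials appear. Let $a^{h_1}b^{h_2}$ be an invariant monomial outside $\fm^N$, and choose the chamber $c=\lfloor h_1/k\rfloor$. The monomial is divisible neither by $a^{kN}$ nor by $a^{kc}b^{k(N-c)}$, so $c\leq N-1$ and
\be\label{bounds}
h_1<k(c+1)\;,\qquad h_2<k(N-c)\;.
\ee

If $\gamma_1>\gamma_2$ in (\ref{terms}), then $\gamma_1-\gamma_2\geq k$ and the power of $b$ is at least $k(N-c)$. If $\gamma_2>\gamma_1$, the power of $a$ is at least $k(c+1)$. By (\ref{bounds}), only terms with $\gamma_1=\gamma_2$ can contribute to our monomial. For these, (\ref{bounds}) further implies
\be\label{adapted}
\ell(\la)\leq c\;,\qquad \ell(\rho)\leq N-1-c\;.
\ee
Such pairs are separated, so (\ref{fact}) applies. The three terms of $\Gamma_{\la\rho}$ are power series in $t$ multiplied respectively by
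\be
U_1\,t^{\,c-\ell(\la)}\;,\qquad U_2\,t^{\,N-1-c-\ell(\rho)}\;,\qquad t^{\,N-\ell(\la)-\ell(\rho)}\;.
\ee
The product of the first two of these is the third. The part of $\PE[\Gamma_{\la\rho}/(1-q)]$ with $\gamma_1=\gamma_2$ is therefore
\be\label{error}
1+O\big(t^{\,N-\ell(\la)-\ell(\rho)}\big)\;.
\ee
After multiplication by $a^{k|\la|}b^{k|\rho|}$ the correction lies in $\fm^N$, because $|\la|\geq\ell(\la)$ and $|\rho|\geq\ell(\rho)$. The other factors in (\ref{fact}) are power series in $t$, so the correction can be dropped.

What remains is the left hand side of (\ref{target}) restricted to (\ref{adapted}). By (\ref{bounds}), lifting this restriction does not change the coefficient of $a^{h_1}b^{h_2}$. We have shown that
\be
\cI_{N,k}\equiv\PE[f_k]\mod\fm^N
\ee
for all $N$ and $k$. For $k=1$ the corrections of degree $N$ also cancel, as we show in Appendix \ref{apptop}. This establishes (\ref{main}).

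\subsection{The cutoff is sharp}\label{sharp}

The part of the index that is independent of $b$ can be summed exactly. In chamber $N-1$, setting $b=0$ amounts to $\rho=\es$ and $U_1=t=0$. Then $\Gamma_{\la\es}$ reduces to $(1-\eta)a^N/v$. Only boxes with vanishing leg length contribute to (\ref{Z}), so that
\be\label{Z0}
Z_\la\big|_{t=0}=\prod_j\frac{(\eta;q)_{d_j}}{(q;q)_{d_j}}\;,\qquad |\la|=\sum_j j\,d_j\;.
\ee
The $q$-binomial theorem states that
\be\label{phi}
\varphi(z)\equiv\sum_{d\geq0}\frac{(\eta;q)_d}{(q;q)_d}z^d=\PE\Big[\frac{1-\eta}{1-q}\,z\Big]\;.
\ee
Summing over $d_1,\dots,d_{N-1}$ and averaging $\varphi(a^N/v)$ over $v$ gives
\be\label{b0}
\cI_{N,k}\big|_{b=0}=\prod_{j=1}^{N-1}\varphi(a^{kj})\;\sum_{d\geq0}\frac{(\eta;q)_{kd}}{(q;q)_{kd}}\,a^{kNd}\;.
\ee
The fivebrane gives instead $\prod_{j\geq1}\varphi(a^{kj})$. For $k\geq2$ the two first differ at order $a^{kN}$. For $k=1$ the last factor of (\ref{b0}) is $\varphi(a^N)$, and they first differ at order $a^{N+1}$. In both cases the difference begins with $a^{kN_*}$, which is not in $\fm^{N_*+1}$. The exponent in (\ref{main}) is therefore optimal.

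At $\eta=q$, (\ref{b0}) becomes $\prod_{j=1}^N(1-a^{kj})^{-1}$. This is the expected half-BPS partition function of $N$ membranes on $\mathbb C/\Z_k$.

\subsection{$\SO(4)$ harmonics at $k=1$}

The ideal $\fm^{N_*}$ is preserved when all fugacities are raised to a common power, so we may take the plethystic logarithm of (\ref{main}). For $k\geq2$ this gives the single-particle index $f_k$ in the range (\ref{range}). For $k=1$ it gives
\be\label{k1}
\PE^{-1}[\cI_{N,1}]=\frac1{1-q}\sum_{h=1}^N\Big[\chi_h-q\big(\tilde a^{-1}+\tilde b^{-1}\big)\chi_{h-1}+q\,ab\,\chi_{h-2}\Big]+\big(\text{mass}>N\mu\big)\;,
\ee
where $\chi_h=(a^{h+1}-b^{h+1})/(a-b)$. The $\chi_h$ are characters of spin $h/2$ for an $\SU(2)$ under which $(a,b)$ is a doublet. Only its Cartan generator, the momentum along the fibre, is a symmetry of the Lagrangian, and we did not assume the rest in deriving (\ref{k1}). It is the second $\SU(2)$ of the three-sphere, which \cite{NPR} showed to be absent from the matrix fluctuations.

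The $h$-th term of (\ref{k1}) is the index of $\cV_h\otimes\cV_h$. Each transverse scalar is thus represented by the harmonics
\be
\bigoplus_{2j=0}^{N-1}(j,j)\;,\qquad\text{of total dimension}\qquad \tfrac16N(N+1)(2N+1)\;.
\ee
This grows like $N^3$, so at large $N$ these modes could not all have come from the entries of $N\times N$ matrices.

\section{Several fivebranes}\label{multi}

Consider a direct sum of $r$ blocks of the form (\ref{vac}), with sizes $N_1,\dots,N_r$. Such a vacuum is supersymmetric in the quantum theory when $r\leq k$ \cite{KK}. We hold fixed generic holonomies $u_s,v_s$ of the unbroken gauge group, absorbing its fluxes into them. On block $s$ the holonomies along the chain are $u_s$ times those of (\ref{hol}), and the unlinked vector has holonomy $v_s$. Each block carries its own pair of partitions $(\la^s,\rho^s)$, which we take to be separated.

Since $\sum m_i=\sum n_j$ on each block, the $u_s$ drop out of the classical weight, which is $a^{k\sum|\la^s|}b^{k\sum|\rho^s|}$. Equation (\ref{XY}) is linear, so it continues to hold with
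\be
\cE=\sum_su_s^{-1}b^{N_s}E_{\la^s}\;,\qquad \cF=\sum_su_s\,a^{N_s}E_{\rho^s}\;,\qquad v\to\sum_sv_s\;.
\ee
The identity (\ref{key2}) used nothing else and is unchanged. Writing $\cE=\cE^0-(1-t^{-1})(1-q)K$, the character (\ref{H}) becomes
\be
K\cE^{0*}+\frac tq\,\cE^0K^*-(1-t)(1-q^{-1})KK^*\;.
\ee
This is the tangent character of the moduli space of $\U(r)$ instantons, with Coulomb parameters given by the monomials of $\cE^0$ \cite{Nek,NY}. Its rank is even, so the sign argument of Section \ref{factorisation} also goes through. We obtain
\be\label{rankr}
W=Z^{\U(r)}_{\vec\la}\big(u_s^{-1}b^{N_s}\big)\;\tilde Z^{\U(r)}_{\vec\rho}\big(u_sa^{N_s}\big)\;\PE[\delta\Gamma]\;.
\ee
The first two factors are the instanton measures of five-dimensional $\U(r)$ gauge theory with an adjoint hypermultiplet, with mass fugacities $\xi$ and $\eta$.

Now send all $N_s\to\infty$ with their differences and the partitions fixed, and with $|a|,|b|<1$. The first two factors of (\ref{rankr}) depend only on ratios of Coulomb parameters and do not change. By (\ref{Gamma}), every monomial in $\delta\Gamma$ tends to zero. The vortex sum therefore converges term by term to a product of two $\U(r)$ instanton partition functions, with counting parameters $a^k$ and $b^k$. The block sizes enter as magnetic fluxes on $S^2$. This is the structure expected from localising $r$ D4-branes on $\R^2\times S^2\times S^1$, with one factor from each pole as in \cite{Pestun}.

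\section{Discussion and open questions}\label{discussion}

We note the limits of the above analysis and some questions that it raises.

\begin{itemize}
\item {\bf Index and spectrum}

Multiplets that can combine into long ones cancel in $\cI_{N,k}$, so (\ref{main}) does not exclude additional states of that kind. Nor does it give an effective action on $S^3$. The problem posed in \cite{NPR} of finding a membrane theory in which the three-sphere is visible perturbatively is a different one, and we have not addressed it.

\item {\bf Above the cutoff}

The formula (\ref{index}) holds to all orders, but we have summed it beyond the cutoff only at $b=0$ or $a=0$. There the last factor of (\ref{b0}) counts neutral combinations of the quanta of mass $N\mu$. Charged particles of this kind were identified with open membranes in \cite{CKK}. It would be interesting to reproduce all the corrections in that language.

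\item {\bf Nonabelian fivebranes}

Equation (\ref{rankr}) is a statement at fixed holonomies. The full index for $r>1$ also requires the projection imposed by the unbroken Chern-Simons theory, which we have not carried out. Doing so would give a membrane calculation of an index of the interacting $(2,0)$ theory on $\R^{2,1}\times S^3/\Z_k$.
\end{itemize}

\section{Summary and conclusions}\label{summary}

We have evaluated the BPS index of the mass-deformed ABJM theory in its irreducible vacuum as a sum over pairs of partitions. The sector without vortices reproduces the fuzzy two-sphere. The vortex contributions factorise into instanton measures at its two poles, and their sum supplies the modes along the Hopf fibre. For every $N$ and $k$, the result equals the index of one M5-brane on $\R^{2,1}\times S^3/\Z_k$ up to the sharp cutoff in (\ref{main}). In particular the two indices coincide as $N\to\infty$ at any fixed level, including $k=1$.

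\appendix

\section{The one-loop factor as a product}\label{appW}

We group the monomials of (\ref{P}) in pairs. For given $i,j$, let $z=ax_i^0/y_j^0$ and $e=n_j-m_i$. The fields $A_{ij}$ and $\tilde B_{ji}$ contribute $zq^{-e}+\xi z^{-1}q^e$ to $P$. For $e\geq0$ the corresponding factor of $W$ is
\be
\prod_{l=0}^{e-1}\frac{[\xi q^l/z]}{[zq^{-l-1}]}=(-\eta^{1/2})^e\,\frac{(\xi/z;q)_e}{(q/z;q)_e}\;,
\ee
and the right hand side remains valid for $e<0$. The fields $B_{ji}$ and $\tilde A_{ij}$ give the same expression with $z\to by_j^0/x_i^0$, $e\to-e$ and $\xi\leftrightarrow\eta$. The prefactors cancel in the product over $i,j$, because $\sum_{i,j}(n_j-m_i)=0$.

For a pair of opposite roots of the first gauge group, let $z=x_i^0/x_j^0$ and $e=m_i-m_j$. For $e\geq0$ the factor is
\be
\prod_{l=0}^{e-1}\frac{[z^{-1}q^{-l-1}]}{[zq^l]}=(-1)^e\,\frac{[zq^e]}{[z]}\;,
\ee
and again the result extends to $e<0$. The signs from the two gauge groups multiply to $(-1)^{(N-1)(\sum m_i+\sum n_j)}=1$. This gives (\ref{W}).

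\section{The modes of mass $N\mu$ at $k=1$}\label{apptop}

Let $k=1$, so that $v=1$. We compare the coefficients of $a^cb^{N-c}$ in $\cI_{N,1}$ and in $\PE[f_1]$. The cases $c=N$ and $c=0$ follow from (\ref{b0}) and the symmetry noted below (\ref{index}). For $1\leq c\leq N-1$ we work in chamber $c$, and put
\be
g=\frac{1-\xi}{1-q}\;,\qquad G(a)=\sum_\la a^{|\la|}Z_\la\big|_{t=0}=\prod_{j\geq1}\varphi(a^j)=\sum_nG_na^n\;.
\ee

In (\ref{terms}), a term with $\gamma_2>\gamma_1$ has too high a power of $a$. A term with $\gamma_1>\gamma_2$ contributes only if $(\gamma_1,\gamma_2)=(1,0)$, $\rho=\es$ and $|\la|=2c$. We call the sum of these terms $\Delta_1$. A contributing term with $\gamma_1=\gamma_2$ satisfies (\ref{adapted}), unless $\rho=(1^{N-c})$, $|\la|=c$ and $\gamma_1=0$. We call the sum of these exceptions $\Delta_2$.

For the pairs satisfying (\ref{adapted}), the correction in (\ref{error}) leads to terms of total degree at least $2N-\ell(\la)-\ell(\rho)\geq N+1$ in $a,b$. These pairs therefore contribute exactly as they do in (\ref{target}). The exceptional pairs contribute $gG_c$ to (\ref{target}). So we must show that $\Delta_1+\Delta_2=gG_c$.

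For $\Delta_1$ we use (\ref{fact}) at $U_2=0$. Only the first term of $\Gamma_{\la\es}$ matters, and it equals $(1-\xi)U_1t^cE_\la$. In the sum (\ref{Ela}), the term $q^{\la_1}$ and those with $j<c$ drop out. A term with $j>c$ gives large monomials and hence a factor $\xi^{d_j}$. The term $j=c$ gives $\PE[g\,U_1q^{\la_{c+1}}(1-q^{d_c})]$. The coefficient of $U_1$ thus vanishes unless $d_c\geq1$, and together with $|\la|=2c$ this forces $\la_{c+1}=0$. Using (\ref{Z0}) and $\varphi(qz)/\varphi(z)=(1-z)/(1-\eta z)$ we get
\be
\Delta_1=g\sum_{|\la|=2c}(1-q^{d_c})\,Z_\la\big|_{t=0}
=g\;{\rm coeff}_{a^{2c}}\left\{G(a)\,\frac{(1-\eta)a^c}{1-\eta a^c}\right\}=g\,(1-\eta)(G_c+\eta)\;.
\ee

For $\Delta_2$ we use (\ref{mult}). Since $\ell(\la)\leq c$, (\ref{fact}) gives $W^{(0)}_{\la\es}=Z_\la|_{t=0}$. For $\rho=(1^{N-c})$ we have $\tilde Z_\rho|_{t=0}=g$. The only part of $\Gamma_{\es\rho}/(1-q)$ that is not small is $(1-\eta)U_1^{-1}$, whose plethystic exponential tends to $\eta$. Hence $W^{(0)}_{\es\rho}=\eta g$. The classical weight (\ref{classical}) supplies a further factor $q^{\la_c}$. This differs from $1$ only for $\la=(1^c)$, where $Z_\la|_{t=0}=(1-\eta)/(1-q)$. Therefore
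\be
\Delta_2=\eta g\Big(G_c+(q-1)\frac{1-\eta}{1-q}\Big)=\eta g\,(G_c-1+\eta)\;.
\ee
Adding the two results gives $\Delta_1+\Delta_2=gG_c$, as required.

\end{document}
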